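\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\op}{\overline{p}}

\begin{document}

\title{Regret-free truth-telling and fairness in stable matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the manipulability of stable mechanisms for marriage markets when individuals know the selected matching but not the preferences of the others. Mechanisms that cannot be manipulated with this information are called regret-free. The two deferred acceptance mechanisms are regret-free, and they are known to be the only ones among quantile stable mechanisms. We show that this uniqueness fails outside that class, and that regret-free truth-telling is compatible with fairness between the two sides. We construct a family of regret-free stable mechanisms, computable in polynomial time, one of which always minimizes the largest rank that an individual gives to her partner. We then prove a converse. If a monotone and anonymous criterion based on ranks can be optimized in every market by a regret-free stable mechanism, then it depends only on the largest rank, except possibly when all ranks are at most three. In particular, no tie-breaking rule makes the egalitarian, the leximin or the rank-maximal selection regret-free.
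\end{abstract}

\section{Introduction}

Consider two disjoint groups of individuals, traditionally called men and women, who have to be paired on the basis of the rankings they submit. A matching is stable if nobody has an unacceptable partner and no man and woman prefer each other to their partners. A stable mechanism selects a stable matching for every profile of rankings. The best known examples are the two deferred acceptance mechanisms (Gale and Shapley 1962), each of which selects the stable matching that is best for one side and worst for the other. The imbalance can be severe. In a uniformly random market with $n$ men and $n$ women, with high probability deferred acceptance gives somebody a partner of rank asymptotic to $n$, although in some stable matching all ranks are $O(\sqrt n\log n)$ (Pittel 1992).

For that reason, several fairer selections have been proposed. One can minimize the largest rank (Knuth 1976, who credits an algorithm to Selkow; Gusfield 1987), minimize the sum of the ranks (Irving et al.\ 1987), or give everybody a median stable partner (Teo and Sethuraman 1998). The main objection to these selections concerns incentives. No stable mechanism is strategy-proof (Roth 1982), but deferred acceptance is at least strategy-proof for the proposing side (Dubins and Freedman 1981; Roth 1982). Van der Linden (2016) shows that it is minimally manipulable among stable mechanisms, and finds a conflict between fairness and low manipulability.

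Fernandez (2018, 2020) gives a further argument for deferred acceptance, based on incomplete information. An individual who knows the selected matching regrets having told the truth if some false report would have been at least as good for all the reports of the others that are consistent with that matching, and better for some of them. A mechanism is regret-free if this never happens. Fernandez proves that both deferred acceptance mechanisms are regret-free for both sides. He also proves that no other quantile stable mechanism is, so that the median mechanism is ruled out.\footnote{Chen and M\"oller (2024) study regret-free truth-telling in school choice, for a mechanism that is not stable.} His theorem leaves open what happens outside the quantile class. Does regret-free truth-telling force a stable mechanism to favor one side? If not, which notions of fairness are compatible with it?

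In this paper, we answer these questions with the help of an idea from voting theory. There, the same incentive property is known as strategy-proofness under winner information (Conitzer et al.\ 2011; Reijngoud and Endriss 2012; Endriss et al.\ 2016; Gori 2021). Berzi et al.\ (2025) observe that, under a weak monotonicity condition, a voter who knows the winner runs no risk in exchanging two consecutive alternatives that she ranks above it. Hence, a monotone procedure that reacts to such an exchange is manipulable. We carry this idea over to matching, and we find that for single-valued procedures no monotonicity is needed: in every regret-free mechanism, an individual keeps her partner when she rearranges the part of her ranking that ends with that partner (Theorem \ref{invariance}). In the opposite direction, under a stable mechanism a false report can be free of risk only if it raises nothing above the current partner (Proposition \ref{sufficient}). The design problem is then to find fair mechanisms that do not reward such reports.

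Our main result solves that problem (Theorem \ref{main}). Attach to each individual a cost that is nondecreasing in the rank of her partner, and keep the stable matchings that minimize the largest cost. Among them, choose the best one for the side on which that largest cost is borne. We prove that every mechanism of this form is regret-free. The family contains the two deferred acceptance mechanisms, and it also contains a mechanism that always minimizes the largest rank (Corollary \ref{minimax}). The tie-breaking rule is essential: always breaking ties in favor of the same side does not work. We know of no earlier regret-free stable mechanism that optimizes a fairness criterion treating the two sides alike.

We then show that one cannot do better. If a monotone and anonymous criterion based on ranks can be optimized in every market by a regret-free stable mechanism, then it looks only at the largest rank, as soon as that rank is at least four (Theorem \ref{converse}). Even the leximin refinement of the largest rank is out of reach.

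Two further lines of work are close to ours. Arribillaga et al.\ (2022) prove that many maxmin voting rules are regret-free, by showing that a profitable false report must lift a worse alternative and is therefore risky. We follow the same plan. The new difficulty is that the set over which we optimize, namely the set of stable matchings, itself changes with the reports. Romero-Medina (2005) and Kuvalekar and Romero-Medina (2024) give procedures that select Rawlsian stable matchings. Neither that objective nor the use of truncated rankings to attain it is new here. Our contribution is the tie-breaking rule and the analysis of incentives.

\section{Preliminary results}

Let $B$ be a nonempty finite set, and let $\mathcal L(B)$ be the set of linear orders on $B$. For $q\in\mathcal L(B)$, we write $x\succeq_q y$ if $x$ is at least as good as $y$, and $x\succ_q y$ if moreover $x\ne y$. We set
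\[
U_q(x)=\{y\in B: y\succeq_q x\},\qquad \rank_q(x)=|U_q(x)|.
\]
Given $q,q'\in\mathcal L(B)$ and $x\in B$, we say that
\begin{itemize}
\item $q'$ is a \emph{rearrangement} of $q$ at $x$ if $\rank_{q'}(y)=\rank_q(y)$ for every $y$ with $x\succ_q y$;
\item $q'$ is a \emph{promotion} of $q$ at $x$ if $U_{q'}(x)\subseteq U_q(x)$.
\end{itemize}
A rearrangement permutes $U_q(x)$ and leaves everything else in place. Promotions are the monotonic transformations of Maskin (1999). Every rearrangement at $x$ is a promotion at $x$, and a promotion at $x$ does not increase the rank of $x$.

\section{Stable matching mechanisms}

A \emph{market} is a pair of disjoint, nonempty and finite sets $M$ and $W$, called \emph{sides}. We set $I=M\cup W$. For $i\in I$, let $A_i$ consist of the members of the side opposite to $i$ and of $i$ herself, who stands for remaining single. A \emph{preference} of $i$ is an element $q$ of $\mathcal L(A_i)$, and $x$ is \emph{acceptable} if $x\succ_q i$. We write $[x_1,\dots,x_k]$ for the preference whose acceptable partners are $x_1,\dots,x_k$, from best to worst, the unacceptable ones being ranked according to an order of $I$ fixed once and for all.

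A \emph{profile} $p$ specifies a preference $p(i)$ for every $i\in I$. Once an individual $i$ is fixed, $\op$ denotes a list of preferences of the others, and $(\op,q)$ is the profile in which $i$ reports $q$.

A \emph{matching} is a function $\mu:I\to I$ such that $\mu(i)\in A_i$ and $\mu(\mu(i))=i$ for every $i$. Individual $i$ is \emph{matched} if $\mu(i)\ne i$. A pair $(m,w)\in M\times W$ \emph{blocks} $\mu$ at $p$ if $w\succ_{p(m)}\mu(m)$ and $m\succ_{p(w)}\mu(w)$. A matching $\mu$ is \emph{stable} at $p$ if no pair blocks it and it is individually rational, that is, $\mu(i)\succeq_{p(i)}i$ for every $i$. We denote by $S(p)$ the set of stable matchings at $p$. A \emph{mechanism} $F$ associates a matching $F(p)$ with every profile $p$, and $F_i(p)$ is the partner of $i$ in $F(p)$. The mechanism is \emph{stable} if $F(p)\in S(p)$ for every $p$.

We use four classical facts. They are due, respectively, to Gale and Shapley (1962), to Conway (see Knuth 1976), to McVitie and Wilson (1970) and Gale and Sotomayor (1985), and to Dubins and Freedman (1981) and Roth (1982). Proofs can be found in Chapters 2 and 4 of Roth and Sotomayor (1990).

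\begin{theorem}\label{classical}
Let $p$ be a profile, $X$ be a side and $Y$ be the other side.
\begin{itemize}
\item[$(i)$] There is a matching $DA^X(p)\in S(p)$ that every member of $X$ finds at least as good as every matching in $S(p)$. It is computed in polynomial time by deferred acceptance.
\item[$(ii)$] If $\mu,\nu\in S(p)$, then giving each member of $X$ the better of her two partners defines a matching $\mu\vee_X\nu\in S(p)$. In it, each member of $Y$ gets the worse of her two partners.
\item[$(iii)$] The same individuals are matched in all the matchings in $S(p)$.
\item[$(iv)$] If $i\in X$ and $p=(\op,q)$, then $DA^X_i(\op,q)\succeq_q DA^X_i(\op,q')$ for every $q'\in\mathcal L(A_i)$.
\end{itemize}
\end{theorem}

\section{Rank criteria}

Let $\mathcal D$ be the set of finite multisets of integers greater than $1$. We write $\langle a_1,\dots,a_k\rangle$ for a multiset, $|a|$ for its number of entries and $a+b$ for the union of multisets. We denote by $k\langle R\rangle$ the multiset of $k$ copies of $R$, and we set $\max\varnothing=1$.

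Given $\mu\in S(p)$, the \emph{rank distribution} $\rho(\mu,p)\in\mathcal D$ collects the numbers $\rank_{p(i)}(\mu(i))$ for the matched individuals $i$ who do not get their first choice. By Theorem \ref{classical}$(iii)$, leaving out the single individuals does not affect comparisons within $S(p)$. We call $\max\rho(\mu,p)$ the \emph{largest rank} of $\mu$. A stable matching is \emph{minimax} if it minimizes the largest rank over $S(p)$.\footnote{These matchings are usually called minimum regret stable matchings. We avoid that name because it is unrelated to regret-free truth-telling.}

\begin{definition}
A rank criterion is a complete and transitive relation $\succeq_C$ on $\mathcal D$ such that $a\succeq_C b$ whenever $a$ is obtained from $b$ by lowering or deleting entries. A matching $\mu\in S(p)$ is $C$-optimal at $p$ if $\rho(\mu,p)\succeq_C\rho(\nu,p)$ for every $\nu\in S(p)$.
\end{definition}

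We write $a\sim_C b$ if $a\succeq_C b$ and $b\succeq_C a$. A rank criterion ignores the names and the sides of the individuals. Besides the one that compares largest entries, the standard examples are the following.
\begin{itemize}
\item The \emph{egalitarian} criterion minimizes $\sum_j(a_j-1)$, and hence the sum of the ranks.
\item The \emph{leximin} criterion minimizes the largest entry, then the second largest, and so on.
\item The \emph{rank-maximal} criterion minimizes the number of entries, then the number of entries greater than $2$, and so on.
\end{itemize}

\section{Manipulation of mechanisms}

Let $F$ be a mechanism, $i\in I$ and $q\in\mathcal L(A_i)$. If $i$ reports $q$ and knows that the outcome is $\mu$, then she knows that the reports of the others belong to
\[
\omega_i(q,\mu)=\{\op: F(\op,q)=\mu\}.
\]
If she only knows that her partner is $x$, then she knows that they belong to
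\[
\omega_i(q,x)=\{\op: F_i(\op,q)=x\}.
\]

\begin{definition}\label{regret}
Let $\omega$ be a set of lists of preferences of the individuals other than $i$. A preference $q'$ is a manipulation of $F$ at $(i,q,\omega)$ if
\begin{itemize}
\item $F_i(\op,q')\succeq_q F_i(\op,q)$ for every $\op\in\omega$;
\item $F_i(\op,q')\succ_q F_i(\op,q)$ for some $\op\in\omega$.
\end{itemize}
$F$ is regret-free if it has no manipulation at any triple $(i,q,\omega_i(q,\mu))$. It is weakly regret-free if it has no manipulation at any triple $(i,q,\omega_i(q,x))$.
\end{definition}

The first notion is the regret-free truth-telling of Fernandez (2018, 2020). It corresponds to the winner information function profile in Berzi et al.\ (2025). We prove our positive results for the first notion and our negative results for the second. By the next proposition, all of them hold for both.

\begin{proposition}
Every regret-free mechanism is weakly regret-free.
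\end{proposition}

\begin{proof}
Let $q'$ be a manipulation at $(i,q,\omega_i(q,x))$, with a strict gain at $\op$, and set $\mu=F(\op,q)$. Then $\op\in\omega_i(q,\mu)\subseteq\omega_i(q,x)$, so $q'$ is a manipulation at $(i,q,\omega_i(q,\mu))$.
\end{proof}

\section{Main results}

We first give a necessary condition and a sufficient condition for a stable mechanism to be regret-free. We then use the sufficient condition to build mechanisms, and the necessary one to show that no other rank criterion can be optimized.

\subsection{A sufficient condition for manipulability}

The following definition is the counterpart for mechanisms of one due to Berzi et al.\ (2025).

\begin{definition}
A mechanism $F$ is upward sensitive if there are $i$, $\op$, $q$ and $x,y\in A_i$ such that
\begin{itemize}
\item $\rank_q(x)+1=\rank_q(y)<\rank_q(F_i(\op,q))$;
\item $F_i(\op,q')=y$, where $q'$ is obtained from $q$ by exchanging $x$ and $y$.
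\end{itemize}
\end{definition}

Berzi et al.\ use monotonicity to guarantee that such an exchange never backfires. For single-valued procedures, that guarantee can be obtained by induction from the incentive property itself.

\begin{theorem}\label{invariance}
Let $F$ be a weakly regret-free mechanism. If $F_i(\op,q)=x$ and $q'$ is a rearrangement of $q$ at $x$, then $F_i(\op,q')=x$. In particular, $F$ is not upward sensitive.
\end{theorem}

\begin{proof}
Fix $i$. We argue by induction on the number $k$ of options ranked below $x$ in $q$, for all $\op$, $q$ and $q'$ at once. Assume that the statement holds for all smaller numbers, which is a vacuous assumption if $k=0$.

Take any $\op^*\in\omega_i(q,x)$ and set $y=F_i(\op^*,q')$. Suppose that $x\succ_q y$. The orders $q$ and $q'$ agree in their last $k$ positions, and $y$ occupies one of them. Thus, $q$ is a rearrangement of $q'$ at $y$, and fewer than $k$ options are ranked below $y$ in $q'$. The inductive hypothesis gives $F_i(\op^*,q)=y\ne x$, a contradiction.

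Hence, $F_i(\op^*,q')\succeq_q x$ for every $\op^*\in\omega_i(q,x)$. Since $q'$ is not a manipulation, none of these comparisons is strict. In particular, $F_i(\op,q')=x$.
\end{proof}

The proof uses no property of matchings, so it also applies to resolute voting rules. There it shows that the monotonicity assumed by Arribillaga et al.\ (2022), in their negative result on Condorcet consistent rules, already follows from regret-free truth-telling.

Theorem \ref{invariance} rules out the most obvious way of selecting a minimax matching. Let $G$ select the minimax matching that is best for the men, which exists by Theorem \ref{classical}$(ii)$. Consider the profile
\[
\begin{array}{ll}
m_1:[w_1,w_2], & w_1:[m_3,m_2,m_1],\\
m_2:[w_2,w_1], & w_2:[m_1,m_2],\\
m_3:[w_3,w_1,w_4],\qquad & w_3:[m_4,m_1,m_2,m_3],\\
m_4:[w_4,w_3], & w_4:[m_3,m_4].
\end{array}
\]
Giving every man his first choice is stable, so everybody is matched in every stable matching. Thus, $m_1$ and $m_2$ are matched with $w_1$ and $w_2$. A matching containing $m_3w_4$ is blocked by $(m_3,w_1)$. It follows that every stable matching contains $m_3w_3$ and has largest rank $4$, and so $G$ gives $m_1$ to $w_1$.

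Suppose now that $w_1$ exchanges $m_3$ and $m_2$. Then $\{m_1w_2,m_2w_1,m_3w_4,m_4w_3\}$ gives every woman her first choice and has largest rank $3$. It is the only minimax matching, and it gives $m_2$ to $w_1$. Therefore, $G$ is upward sensitive. Note that $w_1$ gains by removing an obstacle that was hurting another woman.

\subsection{A sufficient condition for regret-free truth-telling}

\begin{definition}
A mechanism $F$ is promotion-proof if $F_i(\op,q)\succeq_q F_i(\op,q')$ whenever $q'$ is a promotion of $q$ at $F_i(\op,q)$.
\end{definition}

\begin{proposition}\label{sufficient}
Every stable and promotion-proof mechanism is regret-free.
\end{proposition}

\begin{proof}
Let $F$ be stable and promotion-proof. Fix $i,q,q'$ and $\mu$ with $\omega=\omega_i(q,\mu)\neq\varnothing$, so that $\mu(i)\succeq_q i$. If $q'$ is a promotion of $q$ at $\mu(i)$, then it gives no strict gain on $\omega$. Otherwise, there is $k\in A_i$ with
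\[
k\succ_{q'}\mu(i)\quad\text{and}\quad \mu(i)\succ_q k.
\]
It suffices to find $\op\in\omega$ with $\mu(i)\succ_q F_i(\op,q')$. Let $\op^0$ be the list in which every $h\ne i$ finds only $\mu(h)$ acceptable, or nobody if $\mu(h)=h$.

Assume first that $i\succ_{q'}\mu(i)$, so that $\mu(i)\neq i$. At $(\op^0,q)$, the mutually acceptable pairs are exactly the pairs of $\mu$. Thus, $\mu$ is the only stable matching and $\op^0\in\omega$. At $(\op^0,q')$, individual $i$ is in no mutually acceptable pair. She remains single, which is worse than $\mu(i)$ according to $q$.

Assume next that $\mu(i)\succeq_{q'}i$. Then $k$ belongs to the opposite side and is acceptable according to $q'$. Obtain $\op$ from $\op^0$ by putting $i$ at the top of the list of $k$. The only possible new mutually acceptable pair is the one formed by $i$ and $k$. Consider $(\op,q)$. If $\mu(i)=i$, then $k$ is unacceptable to $i$. If $\mu(i)\ne i$, then $i$ and $\mu(i)$ are each other's best option among the mutually acceptable ones, and so they are matched in every stable matching. In both cases, $\mu$ is the only stable matching, and $\op\in\omega$. At $(\op,q')$, instead, $i$ and $k$ are each other's best option among the mutually acceptable ones. Hence, $F_i(\op,q')=k$, which is worse than $\mu(i)$ according to $q$.
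\end{proof}

\subsection{Bottleneck mechanisms}

A \emph{cost system} is a list $c=(c_i)_{i\in I}$ of nondecreasing functions $c_i:\{1,\dots,|I|\}\to\mathbb R$ such that the set $V_M$ of the values taken by the men's functions is disjoint from the set $V_W$ of the values taken by the women's functions.

Let $p$ be a profile at which stable matchings match somebody. The \emph{cost} of a matched individual $i$ in $\mu\in S(p)$ is $c_i(\rank_{p(i)}(\mu(i)))$. Let $c(\mu,p)$ be the largest cost of a matched individual, and set
\[
t(p)=\min_{\mu\in S(p)}c(\mu,p),\qquad S^*(p)=\{\mu\in S(p):c(\mu,p)=t(p)\}.
\]
The \emph{critical side} at $p$ is the unique side $X$ with $t(p)\in V_X$. Lemma \ref{truncation} in Appendix \ref{app-main} shows that $S^*(p)$ has an element that is best for all the members of the critical side.

\begin{definition}
The bottleneck mechanism $F^c$ selects at $p$ the element of $S^*(p)$ that is best for the critical side. If stable matchings match nobody, it selects the unique stable matching.
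\end{definition}

Let us give three examples.
\begin{itemize}
\item If the men's functions are constantly $1$ and the women's are constantly $0$, then $F^c=DA^M$. Symmetrically, $DA^W$ is a bottleneck mechanism.
\item Let $c_m=1$ for every man. For every woman, let $c_w(k)=0$ if $k\le r$, and $c_w(k)=2$ otherwise. Then $F^c$ is best for the men subject to giving every matched woman one of her first $r$ choices. If that guarantee cannot be met, it is best for the women.
\item Let $c_m(k)=k$ for every man and $c_w(k)=k+\frac12$ for every woman. We denote the resulting mechanism by $MM$. It always selects a minimax matching, because the largest rank of $\mu$ is the integer part of $c(\mu,p)$.
\end{itemize}

The proof of our main theorem is in Appendix \ref{app-main}.

\begin{theorem}\label{main}
In every market and for every cost system $c$, the mechanism $F^c$ is stable, regret-free and computable in polynomial time.
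\end{theorem}

\begin{corollary}\label{minimax}
In every market, $MM$ is a regret-free stable mechanism that always selects a minimax matching and is invariant under renaming the individuals within each side. More generally, let $u_i:\{1,\dots,|I|\}\to\mathbb R$ be nondecreasing for every $i\in I$. Then some regret-free stable mechanism always minimizes, over $S(p)$, the largest of the numbers $u_i(\rank_{p(i)}(\mu(i)))$ with $i$ matched.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main} and the definition of $MM$. For the second, choose $\varepsilon>0$ smaller than every positive difference between values of the functions $u_i$. Set $c_m=u_m$ for $m\in M$ and $c_w=u_w+\varepsilon$ for $w\in W$. Then $c$ is a cost system. Since $c(\mu,p)$ exceeds the quantity to be minimized by an amount between $0$ and $\varepsilon$, every element of $S^*(p)$ minimizes that quantity.
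\end{proof}

The mechanism $MM$ does more than choose between the two deferred acceptance outcomes. Let $|M|=|W|=n$ be odd, and let everybody be acceptable. Let man $a$ rank woman $b$ in the position $k\in\{1,\dots,n\}$ with $k\equiv b-a+1 \pmod n$, and let her rank him in position $n+1-k$. For every $k$, giving each man his $k$-th choice is stable. Deferred acceptance gives a whole side its last choice, whereas $MM$ gives everybody rank $\frac{n+1}{2}$.

The improvement is also typical. Suppose that $n$ men and $n$ women find everybody acceptable and draw their rankings independently and uniformly. By the results of Pittel (1992) quoted in the introduction, with probability tending to one the largest rank is $O(\sqrt n\log n)$ under $MM$, while it is asymptotic to $n$ under either deferred acceptance mechanism.

\subsection{Other rank criteria}

We say that a rank criterion $C$ is \emph{implementable} if, in every market, some weakly regret-free stable mechanism selects a $C$-optimal matching at every profile. By Corollary \ref{minimax}, every criterion that depends only on the largest entry is implementable. The next theorem, proved in Appendix \ref{app-converse}, shows that there are essentially no others.

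\begin{theorem}\label{converse}
Let $C$ be an implementable rank criterion, and let $a,b\in\mathcal D$ have at least two entries each. If $\max a=\max b\ge4$, then $a\sim_C b$.
\end{theorem}

The restriction on the number of entries is harmless. Indeed, whenever there is more than one stable matching, all their rank distributions have at least two entries (Lemma \ref{two} in Appendix \ref{app-facts}).

\begin{corollary}\label{dominates}
Let $C$ be an implementable rank criterion, and let $p$ be a profile at which minimax matchings have largest rank at least $4$. Then every minimax matching, and in particular $MM(p)$, is $C$-optimal at $p$.
\end{corollary}

\begin{proof}
We may assume that $|S(p)|\ge2$. Let $\mu$ be minimax and $\nu\in S(p)$, with largest ranks $R$ and $R'$, so that $4\le R\le R'$. By Lemma \ref{two} and Theorem \ref{converse},
$\rho(\mu,p)\sim_C\langle R,2\rangle\succeq_C\langle R',2\rangle\sim_C\rho(\nu,p)$.
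\end{proof}

\begin{corollary}
The egalitarian, the leximin and the rank-maximal criteria are not implementable.
\end{corollary}

\begin{proof}
Each of them strictly prefers $\langle4,2\rangle$ to $\langle4,2,2\rangle$.
\end{proof}

\section{Conclusion}

In marriage markets, regret-free truth-telling does not force a stable mechanism to favor one side. It is compatible with protecting the worst-off individual, for any way of weighting the ranks (Theorem \ref{main} and Corollary \ref{minimax}). Among rank criteria, it is compatible with essentially nothing more (Theorem \ref{converse}).

We have not described all the regret-free stable mechanisms, and Theorem \ref{converse} says nothing about distributions whose entries are at most three. It would also be interesting to know how well the sum of the ranks can be approximated by a regret-free stable mechanism.

The restriction to one-to-one matching cannot be dropped from Corollary \ref{minimax}. Consider the model with doctors and hospitals of Roth and Sotomayor (1990, Chapter 5). Each hospital has a known number of positions, reports a ranking of the doctors, and has responsive preferences: replacing a doctor with a better one makes it better off. Definition \ref{regret} applies as it stands, and the largest rank now takes into account every doctor assigned to a hospital. The following example is in the spirit of Roth (1985).

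\begin{proposition}
Suppose that there are three doctors $a,b,d$, a hospital $h$ with two positions and a hospital $h'$ with one position. Then no regret-free stable mechanism always selects a minimax matching.
\end{proposition}

\begin{proof}
Let $F$ always select a minimax stable matching. Let $q=[a,b,d]$ be the true ranking of $h$, and let $q'=[a,d,b]$. Let $\mu$ assign $\{b,d\}$ to $h$ and $a$ to $h'$, and let $\nu$ assign $\{a,d\}$ to $h$ and $b$ to $h'$.

If $F(\op,q)=\mu$, then $a$ prefers $h'$ to $h$, and so $\mu$ is also stable at $(\op,q')$. Each hospital fills the same number of positions in all stable matchings (Roth and Sotomayor 1990, Chapter 5). Thus, by reporting $q'$, hospital $h$ gets two doctors, and every pair of doctors is at least as good as $\{b,d\}$ for it.

Now let $\op$ be given by $a:[h',h]$, $b:[h,h']$, $d:[h]$ and $h':[b,a]$. For both reports of $h$, the matching $\mu$ is stable, and so $\mu$ and $\nu$ are the only candidates for stability. At $(\op,q)$, the pair $(b,h)$ blocks $\nu$, so $F(\op,q)=\mu$. At $(\op,q')$, both are stable, with largest ranks $3$ and $2$ respectively, so $F(\op,q')=\nu$. Since $h$ prefers $\{a,d\}$ to $\{b,d\}$, the report $q'$ is a manipulation.
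\end{proof}

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

We first collect three facts on stable matchings, and then prove Theorems \ref{main} and \ref{converse}.

\subsection{Properties of stable matchings}\label{app-facts}

\begin{lemma}\label{stays}
If $\mu\in S(\op,q)$ and $q'$ is a promotion of $q$ at $\mu(i)$, then $\mu\in S(\op,q')$.
\end{lemma}

\begin{proof}
Every option that $i$ prefers to $\mu(i)$ according to $q'$, including remaining single, is also preferred to $\mu(i)$ according to $q$. Thus, any violation of stability at $(\op,q')$ is a violation at $(\op,q)$.
\end{proof}

The next lemma is a special case of a theorem of Demange et al.\ (1987). We include its short proof.

\begin{lemma}\label{limit}
Let $i$ belong to side $X$, let $q,q'\in\mathcal L(A_i)$, and let $\nu\in S(\op,q')$. Then $DA^X_i(\op,q)\succeq_q\nu(i)$.
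\end{lemma}

\begin{proof}
If $\nu(i)=i$, the claim follows from individual rationality. Otherwise, let $q''=[\nu(i)]$. By Lemma \ref{stays}, $\nu\in S(\op,q'')$, and so $DA_i^X(\op,q'')=\nu(i)$ by Theorem \ref{classical}$(i)$. Now apply Theorem \ref{classical}$(iv)$.
\end{proof}

\begin{lemma}\label{two}
If $|S(p)|\ge2$, then $|\rho(\mu,p)|\ge2$ for every $\mu\in S(p)$.
\end{lemma}

\begin{proof}
Let $\nu\in S(p)\setminus\{\mu\}$. Since $\mu$ and $\nu$ match the same individuals, at least two pairs of $\mu$ are not pairs of $\nu$. Neither of them blocks $\nu$. Hence, each contains an individual who prefers $\nu$ to $\mu$, and who therefore does not get her first choice in $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{app-main}

Fix a cost system $c$. Let $t\in V_X$ for a side $X$, and let $Y$ be the other side. Given a profile $p$, define $p^t$ as follows. The members of $X$ keep their preferences. Each $y\in Y$ keeps as acceptable, in the same order, exactly those acceptable partners $x$ with $c_y(\rank_{p(y)}(x))\le t$. Since $c_y$ is nondecreasing, these partners form an initial segment of $p(y)$, and their ranks do not change.

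\begin{lemma}\label{keep}
If $\mu\in S(p)$ and every matched member of $Y$ has cost at most $t$ in $\mu$, then $\mu\in S(p^t)$.
\end{lemma}

\begin{proof}
By assumption, $\mu$ is individually rational at $p^t$. If $y\in Y$ prefers $x$ to $\mu(y)$ at $p^t$, then $x$ lies in the initial segment kept by $y$, and so $y$ prefers $x$ to $\mu(y)$ at $p$ too. Thus, a pair blocking $\mu$ at $p^t$ would block it at $p$.
\end{proof}

\begin{lemma}\label{truncation}
Let $p$ be a profile at which stable matchings match somebody, let $t=t(p)$, and let $X$ be the critical side. Then $DA^X(p^t)\in S^*(p)$, and every member of $X$ finds it at least as good as every element of $S^*(p)$. Thus, $F^c$ is well defined and $F^c(p)=DA^X(p^t)$.
\end{lemma}

\begin{proof}
Let $\lambda=DA^X(p^t)$ and take any $\mu\in S^*(p)$. By Lemma \ref{keep}, $\mu\in S(p^t)$. Hence, $\lambda(x)\succeq_{p(x)}\mu(x)$ for every $x\in X$, and $\lambda$ and $\mu$ match the same individuals.

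We show that $\lambda\in S(p)$. It is clearly individually rational at $p$. Suppose that $x\in X$ and $y\in Y$ block it at $p$. If $y$ is matched in $\lambda$, then $x$ precedes $\lambda(y)$ in $p(y)$, so $x$ lies in the segment kept by $y$. Then the pair blocks $\lambda$ at $p^t$, a contradiction. If $y$ is single in $\lambda$, then she is single in $\mu$. Since $y\succ_{p(x)}\lambda(x)\succeq_{p(x)}\mu(x)$, the pair blocks $\mu$ at $p$, again a contradiction.

In $\lambda$, the matched members of $Y$ have cost at most $t$ by the definition of $p^t$. The matched members of $X$ have cost at most their cost in $\mu$, hence at most $t$. Thus, $\lambda\in S^*(p)$.
\end{proof}

\begin{proposition}\label{promotion}
$F^c$ is promotion-proof.
\end{proposition}

\begin{proof}
Let $p=(\op,q)$ and $\mu=F^c(p)$, and let $q'$ be a promotion of $q$ at $\mu(i)$. Set $p'=(\op,q')$ and $\nu=F^c(p')$. We must show that $\mu(i)\succeq_q\nu(i)$.

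By Lemma \ref{stays}, $\mu\in S(p')$, and so $\mu$ and $\nu$ match the same individuals. If $i$ is single in $\mu$, we are done. Assume then that $i$ is matched, and set $t=t(p)$ and $t'=t(p')$. Since the promotion does not increase the rank of $\mu(i)$, we have
\begin{equation}\label{down}
t'\le c(\mu,p')\le c(\mu,p)=t.
\end{equation}
Let $X$ be the critical side at $p$ and $Y$ be the other side. We distinguish two cases.

Assume first that $i\in X$. The members of $Y$ have the same preferences in $p$ and $p'$, so $(p')^t$ is obtained from $p^t$ by replacing the preference $q$ of $i$ with $q'$. By \eqref{down}, all the costs in $\nu$ at $p'$ are at most $t$. Thus, Lemma \ref{keep} gives $\nu\in S((p')^t)$. By Lemmas \ref{truncation} and \ref{limit},
\[
\mu(i)=DA^X_i(p^t)\succeq_q\nu(i).
\]

Assume next that $i\in Y$, and suppose by contradiction that $k=\nu(i)$ satisfies $k\succ_q\mu(i)$. Then $k\in X$. Since $k$ and $i$ do not block $\mu$ at $p$, we have
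\begin{equation}\label{k}
\mu(k)\succ_{p(k)}i=\nu(k).
\end{equation}
If $t'=t$, then $X$ is also the critical side at $p'$, and $\mu\in S^*(p')$ by \eqref{down}. Hence, every member of $X$ finds $\nu$ at least as good as $\mu$, against \eqref{k}. Therefore, $t'<t$.

Let $\lambda=\mu\vee_X\nu$, computed in $S(p')$. By \eqref{k}, $\lambda(k)=\mu(k)\ne i$, and so $\lambda(i)\neq k$. Since $\lambda(i)\in\{\mu(i),k\}$, we get $\lambda(i)=\mu(i)$.

We claim that $\lambda\in S(p)$. The matching $\lambda$ is stable at $p'$, only the preference of $i$ differs between $p$ and $p'$, and $\lambda(i)=\mu(i)$ is acceptable according to $q$. Thus, the only possible violation is a blocking pair formed by $i$ and some $x\in X$. For such a pair, we would have
\[
x\succ_q\lambda(i)=\mu(i)\quad\text{and}\quad i\succ_{p(x)}\lambda(x)\succeq_{p(x)}\mu(x),
\]
so it would block $\mu$ at $p$. That proves the claim.

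Finally, we bound the costs in $\lambda$ at $p$.
\begin{itemize}
\item A matched member of $X$ is at least as well off as in $\nu$, so her cost is at most $t'<t$.
\item A matched member of $Y$ who has the same partner as in $\mu$ has cost at most $t$. That cost belongs to $V_Y$, while $t\in V_X$, so it is smaller than $t$. This applies in particular to $i$.
\item Any other matched member of $Y$ is different from $i$ and has the same partner as in $\nu$, so her cost is at most $t'<t$.
\end{itemize}
Hence, $c(\lambda,p)<t=t(p)$, which contradicts the definition of $t(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$F^c$ is stable by definition, and it is regret-free by Propositions \ref{promotion} and \ref{sufficient}.

To compute it, first run deferred acceptance to see whether anybody is matched. If so, go through the at most $|I|^2$ values $t\in V_M\cup V_W$ in increasing order. For $t\in V_X$, compute $\lambda=DA^X(p^t)$, and stop if $\lambda\in S(p)$ and $c(\lambda,p)\le t$. This test fails for $t<t(p)$. By Lemma \ref{truncation}, it succeeds for $t=t(p)$, with $\lambda=F^c(p)$.
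\end{proof}

\subsection{Proof of Theorem \ref{converse}}\label{app-converse}

Let $C$ be an implementable rank criterion. Given $e\in\mathcal D$, we use markets made of three kinds of individuals.
\begin{itemize}
\item \emph{Blank} individuals find nobody acceptable, and each side contains as many of them as needed. In a list, $*^k$ stands for a fixed sequence of $k$ blank individuals of the opposite side.
\item For each entry $k$ of $e$, there are a man $m$ and a woman $w$ with preferences $m:[*^{k-1},w]$ and $w:[m]$.
\item \emph{Core} individuals find acceptable only core and blank individuals. Their preferences are specified below.
\end{itemize}
In every stable matching, the blank individuals are single and the couples of the second kind are matched. These couples contribute exactly $e$ to the rank distribution. We therefore describe matchings by their restriction to the core. In each market, $F$ denotes a weakly regret-free stable mechanism that always selects a $C$-optimal matching.

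\begin{lemma}\label{lower}
For every $e\in\mathcal D$ and $R\ge3$, we have $e+\langle R,R-1,2\rangle\succeq_C e+\langle R,2\rangle$.
\end{lemma}

\begin{proof}
Let $p$ be the profile with core
\[
\begin{array}{ll}
m_1:[*^{R-2},w_1,w_2],\qquad & w_1:[*^{R-2},m_2,m_1],\\
m_2:[w_2,w_1], & w_2:[m_1,m_2].
\end{array}
\]
Obtain $p'$ from $p$ by giving $w_1$ the preference $[m_2,*^{R-2},m_1]$. Obtain $p''$ from $p$ by giving $m_1$ the preference $[w_1,*^{R-2},w_2]$. At all three profiles, the stable matchings are
\[
\alpha=\{m_1w_1,m_2w_2\},\qquad\beta=\{m_1w_2,m_2w_1\}.
\]

If $F(p)=\alpha$, then $p'(w_1)$ is a rearrangement of $p(w_1)$ at her partner $m_1$. By Theorem \ref{invariance}, $F(p')=\alpha$. Hence,
\[
e+\langle R,R-1,2\rangle=\rho(\alpha,p')\succeq_C\rho(\beta,p')=e+\langle R,2\rangle.
\]
If $F(p)=\beta$, then $p''(m_1)$ is a rearrangement of $p(m_1)$ at his partner $w_2$. By Theorem \ref{invariance}, $F(p'')=\beta$. Hence,
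\[
e+\langle R,R-1,2\rangle=\rho(\beta,p'')\succeq_C\rho(\alpha,p'')=e+\langle R,2\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{equal}
For every $e\in\mathcal D$ and $R\ge4$, we have
\[
e+\langle R,R,3,2,2,2,2\rangle\succeq_C e+\langle R,3,3,2,2,2\rangle.
\]
\end{lemma}

\begin{proof}
Let $p$ be the profile with core
\[
\begin{array}{ll}
m_1:[w_5,w_1,w_2], & w_1:[m_3,m_2,m_1],\\
m_2:[w_2,w_1], & w_2:[m_1,m_2],\\
m_3:[w_3,w_1,w_4], & w_3:[m_4,*^{R-2},m_3],\\
m_4:[w_4,w_3], & w_4:[m_3,m_4],\\
m_5:[w_6,*^{R-2},w_5],\qquad & w_5:[m_5,m_1,m_6],\\
m_6:[w_5,w_6], & w_6:[m_6,m_5].
\end{array}
\]
Obtain $p'$ from $p$ by giving $w_1$ the preference $[m_2,m_3,m_1]$. Obtain $p''$ from $p$ by giving $m_1$ the preference $[w_1,w_5,w_2]$.

Let $\alpha$ match $m_j$ with $w_j$ for every $j$. It is stable at all three profiles, because the only core women whom a core man can prefer to his partner are $w_5$ and $w_6$, and both have their first choice. Thus, at these profiles, every stable matching matches the whole core. It must then match $w_3,w_4$ with $m_3,m_4$ and $m_5,m_6$ with $w_5,w_6$, and hence $m_1,m_2$ with $w_1,w_2$.

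We call the individuals with indices in $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$ the first, the second and the third \emph{group}. A group is \emph{straight} if it is matched as in $\alpha$, and \emph{crossed} otherwise. In a stable matching, the following facts hold.
\begin{itemize}
\item[$(a)$] If $w_1$ prefers $m_3$ to her partner, then the second group is straight. Otherwise, $(m_3,w_1)$ would block.
\item[$(b)$] If $m_1$ prefers $w_5$ to his partner, then the third group is straight. Otherwise, $(m_1,w_5)$ would block.
\end{itemize}
Hence, $F(p)$ is either $\alpha$ or the matching $\beta$ in which only the first group is crossed. Note that each of the second and third groups, when straight, contributes $\langle R,2\rangle$ to the rank distribution.

Assume that $F(p)=\alpha$. By Theorem \ref{invariance}, $F(p')$ matches $w_1$ with $m_1$, and so $F(p')=\alpha$ by $(a)$ and $(b)$. At $p'$, the first group contributes $\langle3,2,2\rangle$ to $\rho(\alpha,p')$. Let $\gamma$ be the matching in which exactly the first two groups are crossed. At $p'$, it gives every core woman her first choice, so it is stable, and $m_1,\dots,m_6$ get ranks $3,2,3,2,R,2$. Thus, $\rho(\alpha,p')\succeq_C\rho(\gamma,p')$ is the desired relation.

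Assume that $F(p)=\beta$. By Theorem \ref{invariance}, $F(p'')$ matches $m_1$ with $w_2$, and so $F(p'')=\beta$ by $(a)$ and $(b)$. At $p''$, the first group contributes $\langle3,2,2\rangle$ to $\rho(\beta,p'')$. Let $\delta$ be the matching in which only the third group is crossed. At $p''$, it gives every core man his first choice, so it is stable, and $w_1,\dots,w_6$ get ranks $3,2,R,2,3,2$. Thus, $\rho(\beta,p'')\succeq_C\rho(\delta,p'')$ is the desired relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix $R\ge4$ and, for $k\ge1$, set $d_k=k\langle R\rangle+\langle2\rangle$.

Let $f\in\mathcal D$ consist of exactly $k\ge1$ entries equal to $R$ and of at least one smaller entry. We claim that $f\sim_C d_k$. By the definition of a rank criterion, with $j=|f|$,
\[
d_k\succeq_C f\succeq_C d_k+j\langle R-1\rangle.
\]
Applying Lemma \ref{lower} $j$ times, we get $d_k+j\langle R-1\rangle\succeq_C d_k$, and the claim follows.

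Now apply Lemma \ref{equal} with $e=(k-1)\langle R\rangle$. Since $R>3$, the claim shows that the two sides of that relation are equivalent to $d_{k+1}$ and $d_k$, respectively. Hence, $d_{k+1}\succeq_C d_k$ for every $k\ge1$.

Finally, let $a\in\mathcal D$ satisfy $\max a=R$ and $k=|a|\ge2$. Then
\[
d_1\succeq_C a\succeq_C d_k\succeq_C d_{k-1}\succeq_C\dots\succeq_C d_1,
\]
and so $a\sim_C d_1$. The same holds for $b$, and therefore $a\sim_C b$.
\end{proof}

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Arribillaga, R.P., Bonifacio, A.G., Fernandez, M.A., 2022. Regret-free truth-telling voting rules. arXiv:2208.13853.

Berzi, R., Bubboloni, D., Gori, M., 2025. Manipulation of social choice correspondences under incomplete information. arXiv preprint.

Chen, Y., M\"oller, M., 2024. Regret-free truth-telling in school choice with consent. Theoretical Economics 19, 635--666.

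Conitzer, V., Walsh, T., Xia, L., 2011. Dominating manipulations in voting with partial information. In: Proceedings of AAAI 2011, 638--643.

Demange, G., Gale, D., Sotomayor, M., 1987. A further note on the stable matching problem. Discrete Applied Mathematics 16, 217--222.

Dubins, L.E., Freedman, D.A., 1981. Machiavelli and the Gale-Shapley algorithm. American Mathematical Monthly 88, 485--494.

Endriss, U., Obraztsova, S., Polukarov, M., Rosenschein, J.S., 2016. Strategic voting with incomplete information. In: Proceedings of IJCAI 2016, 236--242.

Fernandez, M.A., 2018. Essays on Market Design, Chapter 2. PhD thesis, California Institute of Technology.

Fernandez, M.A., 2020. Deferred acceptance and regret-free truth-telling. Working paper, Johns Hopkins University.

Gale, D., Shapley, L.S., 1962. College admissions and the stability of marriage. American Mathematical Monthly 69, 9--15.

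Gale, D., Sotomayor, M., 1985. Some remarks on the stable matching problem. Discrete Applied Mathematics 11, 223--232.

Gori, M., 2021. Manipulation of social choice functions under incomplete information. Games and Economic Behavior 129, 350--369.

Gusfield, D., 1987. Three fast algorithms for four problems in stable marriage. SIAM Journal on Computing 16, 111--128.

Irving, R.W., Leather, P., Gusfield, D., 1987. An efficient algorithm for the ``optimal'' stable marriage. Journal of the ACM 34, 532--543.

Knuth, D.E., 1976. Mariages stables. Les Presses de l'Universit\'e de Montr\'eal.

Kuvalekar, A., Romero-Medina, A., 2024. A fair procedure in a marriage market. Review of Economic Design, doi:10.1007/s10058-023-00348-4.

Maskin, E., 1999. Nash equilibrium and welfare optimality. Review of Economic Studies 66, 23--38.

McVitie, D.G., Wilson, L.B., 1970. Stable marriage assignment for unequal sets. BIT 10, 295--309.

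Pittel, B., 1992. On likely solutions of a stable marriage problem. Annals of Applied Probability 2, 358--401.

Reijngoud, A., Endriss, U., 2012. Voter response to iterated poll information. In: Proceedings of AAMAS 2012, 635--644.

Romero-Medina, A., 2005. Equitable selection in bilateral matching markets. Theory and Decision 58, 305--324.

Roth, A.E., 1982. The economics of matching: stability and incentives. Mathematics of Operations Research 7, 617--628.

Roth, A.E., 1985. The college admissions problem is not equivalent to the marriage problem. Journal of Economic Theory 36, 277--288.

Roth, A.E., Sotomayor, M., 1990. Two-Sided Matching: A Study in Game-Theoretic Modeling and Analysis. Cambridge University Press.

Teo, C.-P., Sethuraman, J., 1998. The geometry of fractional stable matchings and its applications. Mathematics of Operations Research 23, 874--891.

Van der Linden, M., 2016. Deferred acceptance is minimally manipulable. Vanderbilt University Department of Economics Working Paper 16-00019.

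\endgroup

\end{document}
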